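\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pal}{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Failure of semicontinuity for Frobenius manifolds]
{Doubles of Flat $F$-Manifolds and the Failure of Spectral
Semicontinuity for Frobenius Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The width of the spectrum of an isolated hypersurface singularity
cannot grow under deformation. The corresponding statement for
Frobenius manifolds is shown to be false, even when the prepotential
is a polynomial over $\Q$, the Stokes data are rational, and every
local factor at every point carries a polarized Hodge structure. The
smallest of the examples has dimension four, and in dimension $2n$ the
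width can grow by a factor arbitrarily close to $n$. The semicontinuity
conjectured for quantum cohomology is not decided here.
\end{abstract}

\maketitle

\section{Introduction}

The simplest instance of the result of this paper is the
four-dimensional Frobenius manifold
\begin{equation}
\begin{aligned}
F&=s_0\left(\tfrac12 t_0^2-\tfrac{21}{16}\,t_1^4\right)
  +s_1\left(t_0t_1-\tfrac43\,t_1^3\right),\\
E&=t_0\,\pal_{t_0}+\tfrac12 t_1\,\pal_{t_1}
  -\tfrac{15}{2}s_0\,\pal_{s_0}-7s_1\,\pal_{s_1}\,.
\end{aligned}
\label{first}
\end{equation}
At the origin its spectrum has width $17/2$. Wherever $t_1\neq0$ its
structure connection splits into two local factors, of widths $4$ and
$12$. All of these structures carry polarized Hodge structures.

Nothing of the kind happens for singularities. Let $f$ be a function of
$N$ variables with an isolated critical point, and let $\alpha(f)$ be
its least spectral number, the spectrum being placed in $(0,N)$.

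\begin{theorem}[Varchenko \cite{V}, Steenbrink \cite{St2}]
The width $N-2\alpha$ at a critical point of a small deformation of $f$
is at most $N-2\alpha(f)$.
\end{theorem}

The width, also called the dimension, can be read from the growth of
the flat sections of the Gauss--Manin connection. It therefore makes
sense for the local factors of a Frobenius manifold \cite{D} or of a
non-commutative Hodge structure \cite{KKP}. In quantum cohomology these
factors give rise to the atoms of \cite{KKPY}, and a bound on their
dimensions would obstruct rationality. An analogue of Theorem 1 is put
forward as a conjecture in that theory; see \cite[Conjecture 9.18]{L}.
One is thus led to ask whether Theorem 1 holds for all Frobenius
manifolds that share the local Hodge theory of singularities.

Some such hypothesis is needed. Spectra can jump in abstract families
of Brieskorn lattices in which no critical point splits. This was
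studied by Hertling and Sevenheck \cite{HS}, in the closest earlier
work known to me. The examples below are of another kind: the width
changes only when critical points separate, and the Hodge structures
remain polarized throughout. The terms in the following statement are
defined in section 2.

\begin{theorem}
Let $n\geq2$. Let $a>\kappa>0$ be even integers such that $n\kappa/r$
is an even integer for $r=1,\ldots,n$. There is a Frobenius manifold
$M=\C^{2n}$ of charge $d=2a+1-1/n$, whose prepotential is a polynomial
with rational coefficients, with the following properties.

a) Every local factor, at every point of $M$, is regular, and the unit
has the least order in it.

b) The structure connection has a rational structure, compatible with
its Stokes filtrations, for which every local factor at every point of
$M$ is polarized.

c) At the origin there is one local factor, of dimension $d$. On a
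dense open set there are $n$ local factors. One of them has dimension
$2a+2(n-1)\kappa>d$, and the others have dimension $2a-2\kappa$.
\end{theorem}

The manifold (\ref{first}) is the case $n=2$, $\kappa=2$, $a=4$. On
taking $a=\kappa+2$ and letting $\kappa$ grow, the ratio of the largest
dimension to $d$ tends to $n$. Hence no bound of the form
$\text{const}\cdot d$ holds for all Frobenius manifolds satisfying a)
and b).

Theorem 2 falls short of the conjecture for quantum cohomology. The
manifolds are not claimed to come from Gromov--Witten theory, and they
are not generically semisimple. Both of those cases are left open. What
is shown is that a proof of the conjecture must use more than the WDVV
equations, rational Stokes data and the polarizability of each local
factor.

The idea is to multiply the volume form in an oscillatory integral by a
power of a coordinate. This leaves the Stokes data alone, but it shifts
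the exponents of one critical point relative to the others. It also
destroys self-duality, which is restored by adding the dual.

Section 2 contains the definitions, and section 3 describes the
doubling. The flat $F$-manifolds to be doubled are constructed in
section 4, and Theorem 2 is proved in section 5. Section 6 gives an
example with a large radius limit. The appendix extends the examples to
all genera.

\section{Local factors and their dimension}

Let $(M,\circ,e,E,\eta)$ be a Frobenius manifold of charge $d$. Write
$1-q_\alpha$ for the degrees of the flat coordinates, and put
$\mu=\operatorname{diag}(q_\alpha-d/2)$ and $U=E\circ$. In a flat frame
the structure connection on $H=TM[z]$ is
\begin{equation}
\nabla_X=\pal_X+z^{-1}X\circ\,,\qquad\qquad
z\nabla_z=z\pal_z-z^{-1}U+\mu\,.
\label{connection}
\end{equation}
It is flat, and it preserves the pairing $\eta(v(z),w(-z))$ \cite{D}.

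At a point $m\in M$ the completion $T_mM[[z]]$ splits uniquely into
connection-stable summands $H_{m,u}$, indexed by the eigenvalues $u$ of
$U$. These are the \emph{local factors}. A factor is called
\emph{regular} if $\theta=z\nabla_z+u/z$ has a regular singularity with
real exponents. Each non-zero $v\in H_{m,u}[z^{-1}]$ is then a series
of generalized eigenvectors of $\theta$. Let $\ord v$ be the least
eigenvalue that occurs, and call the corresponding term the leading
term. The leading terms of the elements of $H_{m,u}$ span a graded
lattice $\gr H_{m,u}$. The \emph{dimension} of the factor is
\[
\delta(m,u)=-2\min\{\ord v\,:\,0\neq v\in H_{m,u}\}\,.
\]
By self-duality, $|z|^{-\delta/2}$ is the largest rate of growth of a
flat section, up to logarithms. For the Brieskorn lattice of $f$,
multiplied by $z^{-N/2}$, one has $\delta=N-2\alpha(f)$.

A rational structure on the flat sections which is compatible with the
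Stokes filtrations induces a rational structure on each local factor.
The factor will be called \emph{polarized} if $\gr H_{m,u}$, with its
pairing, defines a polarized Hodge structure with an automorphism of
finite order. In the language of \cite{H}, $\gr H_{m,u}$ is then a pure
polarized TERP-structure. Two standard facts will be used:

\begin{itemize}
\item
the Brieskorn lattice of a quasihomogeneous isolated singularity, with
the rational structure given by Lefschetz thimbles and with the higher
residue pairing, is polarized \cite{St1,H};
\item
this property passes to direct sums, to rational direct summands, and
to tensor products with polarized Hodge structures.
\end{itemize}

Only one family of Hodge structures is needed. Give $\Q(i)$ its norm
form. Let $e_\pm$ be complex conjugate isotropic vectors of
$\Q(i)\otimes\C=\C^2$ with $\langle e_+,e_-\rangle=1$. Put
\[
W_j=\C[z]\,z^{-j}e_+\,\oplus\,\C[z]\,z^{j}e_-\,.
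\]
This is the Rees module of the Hodge structure of weight zero in which
$e_+$ has type $(j,-j)$. Since
$i^{2j}\langle e_+,\overline{e_+}\rangle=(-1)^j$, it is polarized when
$j$ is even.

\section{The double of a flat $F$-manifold}

A flat $F$-manifold \cite{M2} is given in coordinates
$t^0,\ldots,t^{n-1}$ by functions $\Phi^\gamma$ such that
$c^\gamma_{\alpha\beta}=\pal_\alpha\pal_\beta\Phi^\gamma$ are the
structure constants of an associative algebra with unit $\pal_0$.
Suppose that there is also an Euler field
$E_0=\sum\big((1-q_\alpha)t^\alpha+r^\alpha\big)\pal_\alpha$, with
$q_0=0$, such that $E_0\Phi^\gamma=(2-q_\gamma)\Phi^\gamma$ up to
affine terms. The next construction is the cotangent lift, and no
novelty is claimed for it.

\begin{lemma}
For every $d$ the data
\[
F=\sum_\gamma s_\gamma\Phi^\gamma(t)\,,\qquad
\eta=2\sum_\gamma dt^\gamma ds_\gamma\,,\qquad
E=E_0+\sum_\gamma(1-d+q_\gamma)\,s_\gamma\frac{\pal}{\pal s_\gamma}
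\]
define a Frobenius manifold of charge $d$ with unit $\pal_0$.
\end{lemma}

\noindent{\bf Proof~} The unit and homogeneity axioms are immediate.
It remains to show that
\[
\sum_\epsilon\big(F_{XYt^\epsilon}F_{s_\epsilon ZW}
+F_{XYs_\epsilon}F_{t^\epsilon ZW}\big)
\]
is symmetric in the coordinate directions $X,Y,Z,W$. If two or more of
them are $s$-directions, it vanishes. If exactly one is, say
$\pal/\pal s_\gamma$, it equals
$T_{\alpha\beta\sigma}=c^\epsilon_{\alpha\beta}c^\gamma_{\epsilon\sigma}$,
which is symmetric by associativity.

Suppose that none is. Fix $\gamma$ and write
\[
[\alpha\beta|\sigma\rho]=c^\epsilon_{\alpha\beta}\,
\pal_\epsilon c^\gamma_{\sigma\rho}\,,\qquad
[\alpha\beta\rho|\sigma]=(\pal_\rho c^\epsilon_{\alpha\beta})\,
c^\gamma_{\epsilon\sigma}\,.
\]
The coefficient of $s_\gamma$ is
$[\alpha\beta|\sigma\rho]+[\sigma\rho|\alpha\beta]$. The identities
$\pal_\rho T_{\alpha\beta\sigma}=\pal_\rho T_{\alpha\sigma\beta}$ and
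$\pal_\alpha T_{\sigma\rho\beta}=\pal_\alpha T_{\beta\rho\sigma}$ read
\begin{align*}
[\alpha\beta\rho|\sigma]+[\alpha\beta|\sigma\rho]
&=[\alpha\sigma\rho|\beta]+[\alpha\sigma|\beta\rho]\,,\\
[\alpha\sigma\rho|\beta]+[\sigma\rho|\alpha\beta]
&=[\alpha\beta\rho|\sigma]+[\beta\rho|\alpha\sigma]\,.
\end{align*}
Their sum shows that the coefficient is unchanged when $\beta$ and
$\sigma$ are exchanged. With the obvious symmetries this proves the
lemma. \qed

\bigskip

Call this manifold the \emph{double}. On the zero section $s=0$ one has
$H=V\oplus V^*$, where $V$ is spanned by the $\pal_\alpha$ and $V^*$ by
the $\pal/\pal s_\gamma$. Both summands are preserved by $\nabla_z$ and
by the $\nabla_{\pal_\alpha}$, and they are dual to each other.

Let $C_s$ be multiplication by $\sum s_\gamma\,\pal/\pal s_\gamma$. The
multiplication operators of the $\pal/\pal s_\gamma$ do not depend on
$s$. They map $V$ to $V^*$ and they kill $V^*$.

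\begin{lemma}
The connection $H[z^{-1}]$, with its pairing, is isomorphic to the
pull-back of its restriction to $s=0$. This isomorphism carries the
lattice at $(t,s)$ to
\begin{equation}
V^*+\{\,v+z^{-1}C_sv\,:\,v\in V\,\}\,.
\label{shifted}
\end{equation}
\end{lemma}

\noindent{\bf Proof~} Let $v$ be independent of $s$. The product of two
of the above operators is zero, so $(1-z^{-1}C_s)v$ is flat in all the
$s$-directions. Parallel transport in those directions commutes with
the other components of the flat connection, and it preserves the
pairing. Thus $1-z^{-1}C_s$ is the required isomorphism. Its inverse is
$1+z^{-1}C_s$. \qed

\section{Polynomial flat $F$-manifolds of type $B_n$}

The structures of this section are deformations of the Saito structure
of type $B_n$. Deformations of this kind go back to Feigin and Veselov
\cite{FV} and to Arsie and Lorenzoni \cite{AL}. A construction is
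included because the lattices themselves will be needed.

Let
\[
\lambda(y)=\frac{y^n}{n}+u_{n-1}y^{n-1}+\ldots+u_1y+u_0\,,\qquad
\omega_m=y^{m-1}dy\,,\qquad m\in\tfrac12+\mathbb{Z}\,.
\]
Put $R=\C[u_0,\ldots,u_{n-1},z]$ and
\[
\Lambda_m=R[y]\,\omega_m\,\big/\,(z\,d+d\lambda)\big(R[y]\,y^m\big)\,,
\]
where $d$ differentiates in $y$ only. The relations are
\begin{equation}
y\lambda'(y)\,\omega_k=-kz\,\omega_k\,,\qquad k=m,m+1,\ldots
\label{relation}
\end{equation}
Since $y\lambda'$ is monic of degree $n$, the module $\Lambda_m$ is
free on $\omega_m,\ldots,\omega_{m+n-1}$. Since $m\neq0$, the natural
map $\Lambda_{m+1}\to\Lambda_m$ becomes an isomorphism when $z$ is
inverted. So all the $\Lambda_m$ are lattices in a single module. It
carries the flat connection
\[
\nabla_{\pal/\pal u_i}=\frac{\pal}{\pal u_i}+\frac{y^i}{z}\,,\qquad
\nabla_z=\frac{\pal}{\pal z}-\frac{\lambda}{z^2}\,.
\]
Set $\deg z=1$, $\deg u_i=1-i/n$ and $\deg\omega_k=k/n$, and let $E_0$
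be the Euler field of this grading on the $u_i$. By (\ref{relation}),
$z\nabla_z+\nabla_{E_0}$ multiplies a homogeneous element by its
degree.

\begin{prop}
For each $b\in\frac12+\mathbb{Z}$ there is a flat $F$-structure on the
space $\C^n$ of the $u_i$, with $q_\alpha=\alpha/n$, whose flat
coordinates and potentials $\Phi^\gamma$ are polynomials over $\Q$. Its
algebra is $\C[y]/(y\lambda')$. For its double of charge $d$,
\begin{equation}
V\cong z^{-d/2-b/n}\Lambda_b
\label{V}
\end{equation}
as lattices with connection, the unit corresponding to
$z^{-d/2-b/n}\omega_b$.
\end{prop}

\noindent{\bf Proof~} The degree of
$z\nabla_{\pal/\pal u_l}\omega_{b+i}$ exceeds that of $\omega_b$ by
$(l+i)/n<2$. So in the basis $\omega_b,\ldots,\omega_{b+n-1}$ the
connection in the $u$-directions has matrix $z^{-1}A+B$, where $A$ and
$B$ are matrices of polynomial one-forms independent of $z$. The entry
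$B_{ji}$ has degree $(i-j)/n$, so $B$ is strictly triangular. Flatness
gives $dB+B\wedge B=0$. Successive integrations therefore produce a
homogeneous basis
\[
e_i=\omega_{b+i}+\sum_{j<i}p_{ji}(u)\,\omega_{b+j}
\]
in which $B=0$. In this basis flatness reads $dA=0$ and $A\wedge A=0$.

Define homogeneous polynomials $t^j$ by $dt^j=A_{j0}$. Since
$z\nabla_{\pal/\pal u_i}e_0=\omega_{b+i}$, the function $t^j-u_j$
depends only on $u_{j+1},\ldots,u_{n-1}$. Thus the $t^j$ are global
coordinates. Write $A=\sum A_\alpha dt^\alpha$. The matrices $A_\alpha$
commute, $A_0=1$, and $A_\alpha e_0=e_\alpha$. Hence
$c^\gamma_{\alpha\beta}=(A_\alpha)_{\gamma\beta}$ defines a commutative
associative algebra. It is $\C[y]/(y\lambda')$, since
$z\nabla_{\pal/\pal u_i}$ acts on $\Lambda_b/z\Lambda_b$ as $y^i$.

Since $dA=0$, one has
$c^\gamma_{\alpha\beta}=\pal_\alpha\pal_\beta\Phi^\gamma$ with
$\Phi^\gamma$ homogeneous of degree $2-\gamma/n$. Every step is defined
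over $\Q$.

Finally, send $\pal_\alpha$ to $z^{-d/2-b/n}e_\alpha$. This matches the
connections in the $t$-directions. The image has degree
$\alpha/n-d/2$, which is the eigenvalue of $z\nabla_z+\nabla_E$ on
$\pal_\alpha$ by (\ref{connection}). So the $z$-directions match as
well. \qed

\bigskip

\noindent{\bf Example~} Let $n=2$, and write the flat coordinates with
lower indices. Then $e_1=\omega_{b+1}+bu_1\omega_b$, $t_1=u_1$ and
$t_0=u_0-\frac b2u_1^2$. One finds
\[
\pal_1\circ\pal_1=(2b-1)\,t_1\,\pal_1+b(1-b)\,t_1^2\,\pal_0\,,
\]
so that
\[
\Phi^0=\frac12t_0^2+\frac{b(1-b)}{12}\,t_1^4\,,\qquad
\Phi^1=t_0t_1+\frac{2b-1}{6}\,t_1^3\,.
\]
The double with $b=-7/2$ and $d=17/2$ is (\ref{first}).

\bigskip

Now fix a point $u$. For a root $p$ of $y\lambda'$, let $r=r_p$ be the
order of vanishing of $\lambda-\lambda(p)$ at $p$. Thus $r\geq1$ if
$p=0$, and $r\geq2$ otherwise.

\begin{lemma}
The $z$-adic completion of $\Lambda_m$ at $u$ is a direct sum of
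connection-stable lattices $\Lambda_{m,p}$, one for each root $p$,
compatibly with the inclusions $\Lambda_{m+1}\subset\Lambda_m$. Each
has a basis of eigenvectors of $z\nabla_z+\lambda(p)/z$.

a) If $p\neq0$, then $\Lambda_{m,p}$ does not depend on $m$. The
eigenvalues are $i/r$ for $1\leq i\leq r-1$.

b) If $p=0$, then $\Lambda_{m+r,0}=z\Lambda_{m,0}$. The eigenvalues are
$(m+i)/r$ for $0\leq i\leq r-1$.

In both cases the component of $\omega_m$ has the least possible order.
\end{lemma}

\noindent{\bf Proof~} Define $\Lambda_{m,p}$ in the same way as
$\Lambda_m$, with $R[y]$ replaced by $\C[[y-p]][[z]]$. The natural map
from the completion of $\Lambda_m$ to $\bigoplus_p\Lambda_{m,p}$
respects the connection. It is a map of free $\C[[z]]$-modules, and it
is an isomorphism modulo $z$ by the Chinese remainder theorem. Hence it
is an isomorphism.

Choose a coordinate $\xi$ at $p$ with $\lambda=\lambda(p)+\xi^r/r$.
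Then
\begin{equation}
\xi^{k+r-1}d\xi=-kz\,\xi^{k-1}d\xi\,,
\label{local}
\end{equation}
so $\xi^{k-1}d\xi$ is an eigenvector with eigenvalue $k/r$.

If $p\neq0$, then $y^m$ is a unit, and the forms with $1\leq k\leq r-1$
are a basis. If $p=0$, then $\xi/y$ is a unit, and the forms with
$k=m,\ldots,m+r-1$ are a basis. None of these last values of $k$ is
zero, so (\ref{local}) gives $\Lambda_{m+r,0}=z\Lambda_{m,0}$. In each
case $\omega_m$ is a unit times the first basis element. \qed

\section{The local factors of the double}

Consider first $b=1/2$, and put $L=z^{-1/2}\Lambda_{1/2}$. With
$y=x^2$, the lattice $\Lambda_{1/2}$ consists of the classes of the
forms $g(x^2)\,dx$ for the function $\lambda(x^2)$. Adding the square
of a new variable multiplies a Brieskorn lattice by $z^{1/2}$. So $L$
is the Tate twist, of weight zero, of an eigenspace of $x\mapsto-x$ in
the Brieskorn lattice of $\lambda(x^2)+w^2$.

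It follows that $L$ has a rational structure compatible with its Stokes
filtrations. It also has a flat non-degenerate pairing $P$, given by
higher residues. The summands $L_p=z^{-1/2}\Lambda_{1/2,p}$ are
mutually orthogonal. Each is a rational direct summand of a sum of
Brieskorn lattices of singularities of type $A$, and hence is
polarized. By Lemma 6 its exponents are symmetric about zero, and their
width is
\[
w_p=1-\frac1r\quad(p=0)\,,\qquad\qquad w_p=1-\frac2r\quad(p\neq0)\,.
\]

\bigskip

\noindent{\bf Proof of Theorem 2~} Let $M$ be the double of the
structure in Proposition 5, with
\[
b=\tfrac12-n\kappa\,,\qquad\qquad d=2a+1-\tfrac1n\,.
\]

\emph{The rational structure.} By (\ref{V}),
\[
V=z^{\kappa-a}\,z^{-1/2}\Lambda_{1/2-n\kappa}\,,
\]
and this is a lattice in $L[z^{-1}]$. The pairing $\eta$ identifies
$V^*$ with the lattice $V^\vee\subset L[z^{-1}]$ dual to $V$ under $P$.
Hence, on the zero section,
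\[
H=V\,e_+\oplus V^\vee e_-\ \subset\ L[z^{-1}]\otimes\C^2\,,
\]
and the pairing of $H$ is $P\otimes\langle\,,\rangle$. By Lemma 4,
$H[z^{-1}]$ is the pull-back of $L[z^{-1}]\otimes\C^2$ on all of $M$.
Give it the tensor product of the rational structure of $L$ with
$\Q(i)$. Stokes filtrations are unchanged by gauge transformations
meromorphic in $z$, so they are rational for this structure.

\medskip

\emph{The zero section.} Every $r\leq n$ divides $n\kappa$. Lemma 6
therefore gives $V_p=z^{-j_p}L_p$, where
\begin{equation}
j_0=a-\kappa+\frac{n\kappa}{r_0}\,,\qquad\qquad
j_p=a-\kappa\quad(p\neq0)\,.
\label{j}
\end{equation}
By hypothesis these are positive even integers. Since the $L_p$ are
orthogonal and self-dual, $V_p^\vee=z^{j_p}L_p$. Thus the summand of
$H$ belonging to $p$ is
\[
H_p=L_p\otimes W_{j_p}\,.
\]
It is regular, graded and polarized, and it has dimension $2j_p+w_p$.
The values are listed in Table 1.

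\begin{table}
\begin{center}
\begin{tabular}{c|c|c|c}
Root $p$ & Rank & $j_p$ & Dimension \\ \hline
& & & \\
$p=0$ & $2r$ & $a-\kappa+n\kappa/r$ & $2j_p+1-1/r$ \\
& & & \\
$p\neq0$ & $2r-2$ & $a-\kappa$ & $2j_p+1-2/r$ \\
\end{tabular}
\end{center}
\vskip 5mm
\caption{The summands of the structure connection of $M$}
\end{table}

\medskip

\emph{Other points.} Let $\Pi_p$ be the projection of the completion of
$H$ at $(t,0)$ onto $H_p$. Modulo $z$ it is multiplication by the
idempotent of $\C[y]/(y\lambda')$ at $p$. On $V$ this follows from the
proof of Lemma 6, and on $V^*$ it follows from the invariance of
$\eta$. Hence $\Pi_p$ commutes with $C_s$ modulo $z$. For $v\in V_p$
this gives
\[
z^{-1}C_sv-z^{-1}\Pi_pC_sv\in V^*\,.
\]
So the completion of the lattice (\ref{shifted}) is the direct sum over
$p$ of the lattices
\[
H_p(s)=V_p^\vee+\{\,v+z^{-1}\Pi_pC_sv\,:\,v\in V_p\,\}
\ \subset\ H_p[z^{-1}]\,.
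\]
Let $v$ run through the basis of eigenvectors of $V_p$. Then
\[
\ord v\leq-j_p+\frac{w_p}2\,,\qquad\qquad
\ord\big(z^{-1}\Pi_pC_sv\big)\geq j_p-\frac{w_p}2-1\,.
\]
Since $j_p\geq2$ and $w_p<1$, the leading term of
$v+z^{-1}\Pi_pC_sv$ is $v$. Together with the eigenbasis of $V_p^\vee$,
these elements form a basis of $H_p(s)$ whose leading terms are
independent over $\C[z,z^{-1}]$. Therefore $\gr H_p(s)=\gr H_p$ for
every $s$.

\medskip

\emph{Conclusion.} The local factor at $(t,s)$ with eigenvalue $u$ is
the sum of the $H_p(s)$ with $\lambda(p)=u$. It is regular and
polarized, which gives b). The unit has the least order in each
$H_p(s)$, by Proposition 5 and Lemma 6, which gives a).

At the origin the only root is $p=0$, with $r=n$. Then $j_0=a$, and the
dimension is $2a+1-1/n=d$. At a generic point $r_0=1$, there are $n-1$
further roots with $r=2$, and the values $\lambda(p)$ are distinct. By
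(\ref{j}) the dimensions are $2a+2(n-1)\kappa$ and $2a-2\kappa$. This
gives c). \qed

\bigskip

The inequality $a>\kappa$ was needed only away from the zero section,
and to make the unit the element of least order. With $a=0$ the same
prepotential has charge $1-1/n$, and all its flat coordinates have
positive degree. On the zero section the summands are still the
polarized lattices $L_p\otimes W_{j_p}$, now of dimension
$2|j_p|+w_p$. For instance, the prepotential in (\ref{first}) may be
given the Euler field
\[
t_0\,\pal_{t_0}+\tfrac12t_1\,\pal_{t_1}+\tfrac12s_0\,\pal_{s_0}
+s_1\,\pal_{s_1}\,.
\]
It then has dimension $1/2$ at the origin, while both factors have
dimension $4$ at the points with $s=0$ and $t_1\neq0$.

\section{A large radius limit}

In quantum cohomology the expected consequence of semicontinuity is
that no local factor has dimension greater than that of the target.
This does not follow from the WDVV equations together with the grading
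and divisor axioms.

\begin{prop}
Let $d\geq3$ be an integer and let $b\in\Q$. The data
\begin{align*}
F&=\tfrac12t_0^2s_0+t_0t_1s_1+(2b-1)\,s_1e^{t_1}
   +\tfrac14b(1-b)\,s_0e^{2t_1}\,,\\
E&=t_0\,\pal_{t_0}+\pal_{t_1}+(1-d)s_0\,\pal_{s_0}+(2-d)s_1\,\pal_{s_1}
\end{align*}
define a Frobenius manifold of charge $d$, with classes in degrees
$0,1,d-1,d$. At $s=0$ it has two local factors, of dimensions $|d-2b|$
and $|d-2+2b|$. One of these exceeds $d$ if and only if
$b\notin[0,1]$.
\end{prop}

\noindent{\bf Proof~} A two-dimensional commutative algebra with unit
is associative, so Lemma 3 applies. Put $Q=e^{t_1}$. On $V$ the
operator $\pal_1\circ$ has eigenvalues $bQ$ and $(b-1)Q$, with
idempotents
\[
\pi_1=Q^{-1}\pal_1+(1-b)\,\pal_0\,,\qquad
\pi_2=-Q^{-1}\pal_1+b\,\pal_0\,.
\]
The operator $\mu+d/2$ kills $\pal_0$ and fixes
$\pal_1=Q\big(b\,\pi_1+(b-1)\,\pi_2\big)$. Its diagonal entries in the
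basis $\pi_1,\pi_2$ are therefore $b$ and $1-b$.

The operator $U=t_0+\pal_1\circ$ has distinct eigenvalues on $V$. A
formal gauge transformation $1+O(z)$ then removes the off-diagonal part
of $\mu$. So the exponents on $V$ are $b-d/2$ and $1-b-d/2$, and those
on $V^*$ are their negatives. \qed

\bigskip

The limiting algebra in this example has $\pal_1\circ\pal_1=0$, so it
fails the hard Lefschetz theorem. Whether that theorem and the
Hodge--Riemann relations at the large radius limit suffice to restore
the bound is not settled here.

\section*{Appendix}

The failure of semicontinuity persists for cohomological field theories
in all genera. By the reconstruction theorem in \cite{M1}, a polynomial
solution of the WDVV equations determines classes $\Omega_{0,k}$ on
$\overline{M}_{0,k}$ which satisfy the genus zero axioms. Let $A$ be
the cohomology of an elliptic curve, regarded as a Frobenius
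superalgebra of charge one. On $T_0M\otimes A$ put
\[
\widetilde\Omega_{0,k}(v_1\otimes a_1,\ldots,v_k\otimes a_k)
=\Omega_{0,k}(v_1,\ldots,v_k)\int a_1\cdots a_k\,,\qquad
\widetilde\Omega_{g,k}=0\quad(g\geq1)\,.
\]
Gluing two marked points of a rational curve inserts the Euler class of
$A$, which is zero. So that axiom holds, and every other gluing axiom
in positive genus has zero on both sides. Thus $\widetilde\Omega$ is a
homogeneous cohomological field theory with unit.

At a point $m\otimes1$ its algebra is $T_mM\otimes A$, with Euler
multiplication $U\otimes1$ and grading operator
$\mu\otimes1+1\otimes\mu_A$. Its local factors are those of $M$
tensored with $A$, and each dimension is increased by one. The jump in
Theorem 2\,c) is therefore still present.

\end{document}
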